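# Hyperbolic polytopes of maximal volume with few vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Haagerup–Munkholm theorem on hyperbolic simplices of maximal volume to polytopes with more vertices. Among the polytopes with $d+2$ vertices in a ball of hyperbolic $d$-space, of finite or infinite radius, the volume is maximized by the orthogonal sum of regular simplices of dimensions $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$. This settles a problem that Basit and Lángi had solved for sufficiently small balls. For all large $d$ and every divisor $k$ of $d$, we also determine the unique polytope of maximal volume with $d+k$ vertices. For $2d$ vertices, it is the regular ideal cross-polytope.

## 1. Introduction

The volume of a hyperbolic polytope is bounded in terms of the number of its vertices [BeE]. It therefore makes sense to ask for the largest polytope with a given number of vertices, with no further constraint. The question is difficult because hyperbolic volume is a transcendental function of the vertices and many combinatorial types compete.

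The plane gives no hint of the answer: every ideal $n$-gon has area $(n-2)\pi$, so all of them are maximal. In higher dimensions the shape matters. The simplex of maximal volume is the regular ideal one, by Milnor [Mil] in dimension $3$ and by Haagerup and Munkholm [HaM] in general. Peyerimhoff [Pey] proved the corresponding statement for simplices in a ball. With more vertices, the problem has been studied mostly in dimension $3$; see [Riv] for experiments and [Vol] for polyhedra with up to twelve vertices.

In arbitrary dimension there are natural candidates. In the projective ball model of $\mathbb H^d$, split $\mathbb R^d$ into orthogonal subspaces of dimensions $a_1,\dots,a_k$ and inscribe a regular simplex in the unit sphere of each. The convex hull $\Sigma(a_1,\dots,a_k)$ of these simplices is an ideal polytope with $d+k$ vertices, which we call an *orthogonal sum.* Basit and Lángi [BaL] showed that the maximal volume of a polytope with $d+2$ vertices in a ball is attained at a rescaled $\Sigma(a,d-a)$. They determined $a$ only when the ball is small enough for the Euclidean solution [HoL] to apply.

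We prove in Theorem 4.3 that $a=\lfloor d/2\rfloor$ for every dimension and every radius, including the infinite one. In Theorem 6.9 we show that, for $d$ larger than an absolute constant and for every divisor $k$ of $d$, the sum $\Sigma(d/k,\dots,d/k)$ is the unique polytope of maximal volume with at most $d+k$ vertices. No assumption is made on the combinatorial type. The case $k=d$ is that of the regular ideal cross-polytope (see [KaS] for its volume). Theorem 6.10 gives the asymptotics of the maximal volume for all $k=o(d^{2/3})$.

Both proofs exploit the freedom to move the origin of the model. For $d+2$ vertices, this reduces the problem to a monotonicity statement in one variable. For $d+k$ vertices, we place the origin so that the Gram matrix of the vertices is doubly stochastic, a normalization that goes back to Seidel [Sei]. The volume is then at most the average of an explicit algebraic expression which does not involve the combinatorial type (Theorem 5.2). This bound rests on a Gaussian inequality of the kind found by Nakamura and Tsuji [NaT] and by Mulgund [Mul].

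Section 7 lists the cases that remain open.

## 2. Preliminaries

The letters $c,C$ denote positive absolute constants that may change from line to line. The symbol $o(1)$ refers to $d\to\infty$ and is uniform in all other data. For matrices, $\|\cdot\|$ is the Frobenius norm and $\|\cdot\|_{op}$ is the operator norm.

**2.1. Hyperbolic space.** We identify $\mathbb H^d\cup\partial\mathbb H^d$ with the closed unit ball $\mathbb B\subset\mathbb R^d$. A point $x$ is represented by the vector $(1,x)$ in a space with a form $\langle-,-\rangle$ of signature $+-\dots-$. A *polytope* is the convex hull of finitely many points of $\mathbb B$, assumed to have non-empty interior. Its hyperbolic volume is
$$\operatorname{vol}P=\int_P(1-|x|^2)^{-(d+1)/2}dx,$$
and $|P|$ stands for its Euclidean volume. If the origin of the model is placed at $o\in\mathbb H^d$, the Euclidean volume becomes $|P|_o=\int_P\cosh^{-d-1}\operatorname{dist}(o,x)\,d\operatorname{vol}$. Hence
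$$|P|_o\le e^{(d+1)\operatorname{dist}(o,o')}|P|_{o'}.\tag{2.1.1}$$

Let $\mu$ be a probability measure on $\partial\mathbb B$. At the point at distance $s$ from the origin in the direction $\omega$, put
$$\mathcal B:=\int\log(\cosh s-\omega\cdot w\,\sinh s)\,d\mu(w).$$
This is an average of Busemann functions. It is convex, and a change of origin alters it by a constant. A minimum point of $\mathcal B$ is called a *centre* of $\mu$. The origin is a centre exactly when $\int w\,d\mu=0$. The uniform measure on $n\ge3$ distinct points has a unique centre [Spr].

**2.1.2. Lemma.** *Suppose that $\int ww^Td\mu\preceq(1-\eta)I$, $\eta>0$, and that $b:=\int w\,d\mu$ satisfies $|b|\le c\eta^2$. Then $\mu$ has a centre, and every centre is within distance $5|b|/\eta$ of the origin.*

**Proof.** We have $\log(\cosh s-y\sinh s)=-ys+\frac12(1-y^2)s^2+O(s^3)$, uniformly in $|y|\le1$. So $\mathcal B\ge-s|b|+\eta s^2/4$ for $s\le c'\eta$, where $c'$ is absolute. Thus $\mathcal B$ vanishes at the origin and is positive on the sphere of any radius $s\in(4|b|/\eta,c'\eta]$. By convexity, it is positive outside this sphere as well. ∎

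Unit vectors $w_1,\dots,w_n$ spanning $\mathbb R^d$ are *centred* if $\sum w_i=0$. Equivalently, the matrix $\frac1n[1-w_i\cdot w_j]$ is doubly stochastic. Every ideal polytope is isometric to one with centred vertices. For centred vectors we write
$$R:=[w_i\cdot w_j],\qquad S:=\sum_iw_iw_i^T,\qquad\delta:=-\log\det\big(\tfrac dnS\big).$$
The matrices $R$ and $S$ have the same non-zero eigenvalues. By the inequality of the means, $\delta\ge0$ and $S\succeq e^{-1-\delta}I$. The same inequality gives
$$\det(d\,\Gamma)\le e\,d\,\big(\operatorname{tr}\Gamma-\|\Gamma\|_{op}\big)^{d-1}\tag{2.1.3}$$
for every positive semidefinite $d\times d$ matrix $\Gamma$ of trace at most $1$.

**2.2. Random convex combinations.** Let $w_1,\dots,w_n$ be centred and let $\lambda$ be uniformly distributed in the simplex $\{\lambda_i\ge0,\ \sum\lambda_i=1\}$. Put
$$x:=\sum_i\lambda_iw_i,\qquad q:=|x|^2=\lambda^TR\lambda.$$

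**2.2.1. Lemma.** *For every non-decreasing $f\in C^1[0,1]$,*
$$\mathbb E\big[((n+1)q-1)f(q)\big]\le2\,\mathbb E\big[q(1-q)f'(q)\big].$$

**Proof.** The vector field $\lambda_i(e_i-\lambda)$ is tangent to the boundary of the simplex and has divergence $1-n\lambda_i$. Differentiate $(w_i\cdot x)f(q)$ along it, integrate by parts, and sum over $i$. Since $\sum w_i=0$, we get
$$\mathbb E\Big[(1-q)f(q)+2f'(q)\Big(\sum_i\lambda_i(w_i\cdot x)^2-q^2\Big)\Big]=n\,\mathbb E[qf(q)].$$
Now use $(w_i\cdot x)^2\le q$. ∎

**2.2.2. Lemma.** *An ideal simplex $T$ with centred vertices in dimension $d\ge6$ satisfies*
$$\operatorname{vol}T\le Cd^{3/2}(1+\delta)\,|T|,\qquad|T|\le C\sqrt d\,e^{-\delta/2}/d!.$$

**Proof.** Here $n=d+1$, and the second inequality follows from $d!\,|T|=\sqrt{n\det S}$.

We have $\operatorname{vol}T/|T|=\mathbb E(1-q)^{-n/2}=\sum a_j$, where $a_j$ is the expectation of the $j$-th term of the binomial series. Lemma 2.2.1 with $f=q^j$ gives
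$$\frac{a_{j+1}}{a_j}\le\frac{2j+1}{2j+2}\cdot\frac{n+2j}{n+2j+1}\le\sqrt{\frac{j+1}{j+2}\cdot\frac{n+2j}{n+2j+2}},$$
so $a_j\le\sqrt n/(j+1)$.

For $i\ne j$, the vector $e_i-e_j$ is orthogonal to $\ker R$. Hence $1-w_i\cdot w_j\ge e^{-1-\delta}$ and
$$1-q=\sum_{i\ne j}\lambda_i\lambda_j(1-w_i\cdot w_j)\ge e^{-1-\delta}(1-\max\lambda_i).$$
As $\mathbb E(1-\lambda_1)^{-n/2-1}=2d/(d-3)\le4$, it follows that
$$\sum ja_j\le\tfrac n2\,\mathbb E(1-q)^{-n/2-1}\le L:=2n^2e^{(1+\delta)(n/2+1)}.$$
The terms with $j\ge L$ therefore contribute at most $1$ to $\sum a_j$, and the others at most $C\sqrt n\log L$. ∎

**2.3. A Gaussian inequality.** The next lemma is the analogue, for the function $x_+:=\max(x,0)$, of Mulgund's theorem on indicators of half-lines [Mul]. The use of an exponential tilt is taken from that paper, and the inequality $m(0)\ge m(1)$ below is a form of the centred Gaussian correlation inequality of [NaT]. We give a direct proof.

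**2.3.1. Lemma.** *Let $(X_1,\dots,X_k)$ be a Gaussian vector with mean zero and non-singular covariance $G$. Suppose that $G_{ii}=1$ and that $p^TGp\ge(\sum p_i)^2/k$ for all $p\in\mathbb R^k$. Then $\mathbb E\prod(X_i)_+\ge(2\pi)^{-k/2}$.*

**Proof.** Let $\mathbb E_s$ refer to the covariance $G_s:=(1-s)G+sI$. The function $F_s(h):=\mathbb E_s\prod(X_i+h_i)_+$ is log-concave by Prékopa's theorem, and $p:=\nabla\log F_0(0)$ has positive entries. Put
$$f_i(x):=x_+e^{-p_ix},\qquad\rho_s(h):=\mathbb E_s\prod_if_i(X_i+h_i),\qquad m(s):=\max_h\rho_s(h).$$
The function $\rho_s(h)$ is smooth and tends to $0$ as $h\to\infty$, uniformly in $s$. It satisfies $\partial_s\rho_s=-\frac12\sum_{i\ne j}G_{ij}\partial_i\partial_j\rho_s$.

Let $s<1$, let $h$ be a maximum point of $\rho_s$, and fix $i$. The function
$$g(x):=\mathbb E_s\Big[\prod_{j\ne i}f_j(X_j+h_j)\,\Big|\,X_i=x\Big]$$
is smooth, positive, and log-concave. Write $f(x):=f_i(x+h_i)$ and let $\gamma$ be the standard Gaussian measure on $\mathbb R$. Given $X_i=x$, the mean of $X_j$ is $(1-s)G_{ij}x$. Therefore
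$$(1-s)\sum_{j\ne i}G_{ij}\partial_i\partial_j\rho_s=\int f'g'\,d\gamma\ge\frac{\int f'g\,d\gamma\int fg'\,d\gamma}{\int fg\,d\gamma}=0.$$
The inequality is Chebyshev's, applied to the non-increasing functions $f'/f$, $g'/g$ and the measure $fg\,d\gamma$. The last equality holds because $\int f'g\,d\gamma=\partial_i\rho_s=0$. Thus $\partial_s\rho_s\le0$ at every maximum point, and $m(0)\ge m(1)$.

Completing the square gives
$$\log m(s)=\max_h\big(\log F_s(h)-p\cdot h\big)-\tfrac12p^TG_sp.$$
For $s=0$, the maximum is attained at $h=0$. For $s=1$, we have $\log m(1)=\sum\chi(p_i)$, where
$$\chi(t):=\max_h\log\int(x+h)_+e^{-t(x+h)}d\gamma(x).$$
The function $\chi$ is convex, and completing the square shows that $\chi(t)\ge-\frac12\log2\pi-\frac12t^2$. With $\bar p:=\sum p_i/k$, we conclude that
$$\log F_0(0)\ge\sum_i\chi(p_i)+\tfrac12p^TGp\ge k\chi(\bar p)+\tfrac k2\bar p^2\ge-\tfrac k2\log2\pi.\qquad∎$$

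## 3. Orthogonal sums

**3.1. Generalities.** The vertices of $\Sigma=\Sigma(a_1,\dots,a_k)$ fall into $k$ classes, each with sum zero. A facet is obtained by omitting one vertex from every class, and the cones from the origin over the facets are congruent. A direct computation gives
$$|\Sigma|=\frac1{d!}\prod_j\nu(a_j),\qquad\nu(a):=(a+1)^{(a+1)/2}a^{-a/2}.\tag{3.1.1}$$
For $n=d+k$ we put
$$\Phi:=\frac1{d!}\Big(\frac nd\Big)^{d/2}\Big(\frac nk\Big)^{k/2}.$$
If $k$ divides $d$, then $|\Sigma(d/k,\dots,d/k)|=\Phi$. The matrix $R$ of this sum is $\frac nd(I-K_0)$, where $K_0$ is the orthogonal projection of $\mathbb R^n$ onto the vectors that are constant on each of $k$ classes of equal size. We call such a $K_0$ a *block projection.*

**3.2. Recognizing block projections.** For an orthogonal projection $K$ of rank $k$ in $\mathbb R^n$, put
$$g:=\sum_{i,j}K_{ij}^2(I-K)_{ij},\qquad\theta:=\sum_i\Big(K_{ii}-\frac kn\Big)^2.\tag{3.2.1}$$
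Both numbers are non-negative and vanish for block projections.

**3.2.2. Proposition.** *If $k$ divides $n$, there is a block projection $K_0$ with $\|K-K_0\|^2\le C(ng+n^2\theta)$.*

**Proof.** Let $\mu$ give mass $k/n$ to each index. Write $K_{ij}=\frac kn\rho_{ij}$, where $\rho_{ij}=\zeta_i\cdot\zeta_j$, $\zeta_i\in\mathbb R^k$, and $\int\zeta\zeta^Td\mu=I$. In particular, $\int\rho_{ij}^2d\mu(j)=|\zeta_i|^2$. Put
$$e_i:=\int\rho_{ij}^2|\zeta_i-\zeta_j|^2d\mu(j)+(|\zeta_i|^2-1)^2,\qquad\gamma:=\int e_i\,d\mu=\frac nk(2g+\theta).$$
Since $\|K-K_0\|^2\le2k$ for every $K_0$, we may assume that $\gamma$ is smaller than any prescribed absolute constant.

Let $\eta:=1/100$ and call $i$ *good* if $e_i\le\eta^4$. The integral of $1+|\zeta_i|^2$ over the other indices is at most $C\gamma$. For good $i$, the indices outside $N_i:=\{j:|\zeta_j-\zeta_i|\le\eta\}$ contribute at most $\eta^2$ to $\int\rho_{ij}^2d\mu(j)$. Hence $\mu(N_i)\ge0.9$.

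If $i,l$ are good, then either $|\zeta_i-\zeta_l|\le3\eta$ or $|\rho_{il}|\le3\eta$, since otherwise $N_i$ would contribute more than $\eta^4$ to $e_l$. In the second case, $|\zeta_i-\zeta_l|>1$. So the first alternative is an equivalence relation on the good indices, and each class $A$ has $\mu(A)\ge0.8$.

The pairs that do not lie in a common class contribute at most $C\gamma$ to $\iint\rho^2$. Inside a class we have $\rho\ge\frac12$, so $\sum_A\iint_{A\times A}|\zeta_i-\zeta_j|^2\le4\gamma$. Let $m_A$ be the mean of $\zeta$ on $A$. Then $\big|\rho_{ij}-|m_A|^2\big|\le2|\zeta_i-m_A|+2|\zeta_j-m_A|$ on $A\times A$. Consequently,
$$\Big\|K-\sum_A\mu(A)|m_A|^2K_A\Big\|^2\le C\gamma,$$
where $K_A$ is the projection onto the indicator of $A$. The coefficients $\mu(A)|m_A|^2$ are at least $0.7$. By the Hoffman–Wielandt inequality, there are exactly $k$ classes, each has $\mu(A)\le2$, and $K_1:=\sum K_A$ satisfies $\|K-K_1\|^2\le C\gamma$.

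It remains to equalize the classes. Put $X:=K-K_1$ and let $D_A$ be the coordinate projection onto $A$, which commutes with $K_1$. From $K^2=K$ we get $X=K_1X+XK_1+X^2$, so
$$\int_A|\zeta|^2d\mu-1=\operatorname{tr}D_AX=\operatorname{tr}D_A(I-2K_1)X^2.$$
With $\theta_A:=\int_A(|\zeta|^2-1)^2d\mu$, this gives
$$|\mu(A)-1|\le\operatorname{tr}D_AX^2+\sqrt{2\theta_A}\le\operatorname{tr}D_AX^2+\frac k{2n}+\frac nk\theta_A.$$
The left side is either $0$ or at least $k/n$. Therefore $\sum_A|\mu(A)-1|\le C\gamma+2n^2\theta/k^2$.

Trim the classes that are too large, and fill up the small ones with the unused indices. Each new class $A'$ contains or is contained in the old class $A$, so $1-\operatorname{tr}K_AK_{A'}\le|\mu(A)-1|$. The resulting block projection satisfies
$$\|K_1-K_0\|^2=2k-2\operatorname{tr}K_1K_0\le2\sum_A|\mu(A)-1|.\qquad∎$$

## 4. Proof of the theorem on $d+2$ vertices

We compare two consecutive orthogonal sums by cutting them into simplices of the same kind.

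Fix $0<r\le1$ and integers $2\le a<b$ with $a+b=d+1$. Write $\mathbb R^d=\mathbb R^{a-1}\oplus\mathbb R^{b-1}\oplus\mathbb Re$, where $|e|=1$. Let $A$ and $B$ be regular simplices inscribed in the unit spheres of the first two summands. For $0<s<1$, put
$$T_A(s):=r\operatorname{conv}\big((\sqrt{1-s^2}A+se)\cup B\big),\qquad T_B(s):=r\operatorname{conv}\big(A\cup(\sqrt{1-s^2}B+se)\big).$$
The facets of a regular $a$-simplex of circumradius $1$ are at distance $1/a$ from its centre. Hence $r\Sigma(a,b-1)$ consists of $a+1$ copies of $T_A(1/a)$. Likewise, $r\Sigma(a-1,b)$ consists of $b+1$ copies of $T_B(1/b)$.

**4.1. Lemma.** *We have* $\displaystyle\log\frac{(a+1)\operatorname{vol}T_A(1/a)}{(b+1)\operatorname{vol}T_A(1/b)}\ge\frac1{2ab^2}$.

**Proof.** All scalar products of the vertices of $T_A(s)$ are non-decreasing in $s$. So the hyperbolic density at a point with fixed barycentric coordinates is non-decreasing in $s$. Moreover, $(1+1/s)|T_A(s)|$ is proportional to $(1+s)(1-s^2)^{(a-1)/2}$. The left side is therefore at least
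$$\int_{1/b}^{1/a}\frac{1-as}{1-s^2}\,ds\ge\frac{(b-a)^2}{2ab^2}.\qquad∎$$

**4.2. Lemma.** *We have* $\displaystyle\log\frac{\operatorname{vol}T_B(s)}{\operatorname{vol}T_A(s)}\le\frac3{8a}\log\frac1{1-s^2}$.

**Proof.** The vertices of either simplex are represented by the vectors $o_A+\alpha v$ and $o_B+\beta v'$. Here $v,v'$ run over the vertices of $A,B$, and $o_A,o_B$ are unit vectors representing points of the axis $\mathbb Re$, with $\gamma:=\langle o_A,o_B\rangle=(1-r^2s^2)^{-1/2}$. We have $(\alpha,\beta)=(r',r)$ for $T_A(s)$ and $(\alpha,\beta)=(r,r')$ for $T_B(s)$, where
$$1-r'^2=\frac{1-r^2}{1-r^2s^2}.$$
If $r=1$, the two simplices are isometric. Assume that $r<1$.

A simplex with vertex representatives $v_i$ has volume $\frac1{d!}|\det(v_i)|\,\mathbb E\langle\sum\lambda_iv_i,\sum\lambda_iv_i\rangle^{-(d+1)/2}$. Up to a factor independent of $\alpha,\beta$, our volume is thus
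$$V(\alpha,\beta):=\alpha^{a-1}\beta^{b-1}\,\mathbb E\,h(1-\alpha^2q_A,1-\beta^2q_B),$$
where $q_A,q_B$ are the squared norms of independent uniform points of $A,B$ and
$$h(x,y):=\int_0^\infty\tau^{a-1}Q^{-m/2}d\tau,\qquad Q:=x\tau^2+2\gamma\tau+y,\qquad m:=a+b.$$
As $h$ decreases in $y$, we have $\beta\,\partial_\beta\log V\ge b-1\ge a$. We shall prove that
$$\alpha\,\partial_\alpha\log V\le a+\frac3{4a}\cdot\frac{\alpha^2}{1-\alpha^2}.\tag{$*$}$$
The lemma then follows by integrating along $\alpha\beta=rr'$ from $\alpha=r'$ to $\alpha=r$.

First we show that $\kappa:=-2x\,\partial_x\log h$ lies in $[0,a/2]$ for $x,y\in(0,1]$. Put $\varphi:=x\tau^2/Q$ and $\psi:=(x\tau^2+\gamma\tau)/Q$. Let a bar denote the mean with respect to the density $\tau^{a-1}Q^{-m/2}/h$, so that $\kappa=m\overline\varphi$. Integration by parts gives $\overline{\tau f'}=\overline{(m\psi-a)f}$. Taking $f=1$ and $f=\psi$, and using $\tau\psi'=\varphi+\psi-2\psi^2$, we obtain
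$$(m+2)\overline{\psi^2}=\overline\varphi+\frac{a(a+1)}m.$$
Since $\psi^2-\varphi=\tau^2(\gamma^2-xy)/Q^2\ge0$, it follows that $\kappa\le a(a+1)/(m+1)\le a/2$.

Now put $Y:=\alpha^2q_A/(1-\alpha^2q_A)$ and $\varepsilon:=\alpha^{-2}-1$. Let $\mathbb E_*$ be the expectation weighted by $h$, and let $z:=\frac a2\mathbb E_*Y$. Then
$$\alpha\,\partial_\alpha\log V=a-1+\mathbb E_*[\kappa Y]\le a-1+z.$$
Apply Lemma 2.2.1 to the vertices of $A$, with $f=h/(1-\alpha^2q_A)$ and $q_B$ fixed. After averaging over $q_B$, this reads
$$\mathbb E_*\big[(a+1)(1+\varepsilon)Y-1-Y\big]\le\mathbb E_*\big[(\kappa+2)Y(1-\varepsilon Y)\big].$$
Here $1-\varepsilon Y\ge0$. Using $\kappa\le a/2$ and $\mathbb E_*Y^2\ge(\mathbb E_*Y)^2$, we arrive at
$$\big(a-4+2(a+1)\varepsilon\big)z+\frac{2(a+4)}a\,\varepsilon z^2\le a.$$
If $(*)$ fails, then $\varepsilon(z-1)>\frac3{4a}$. Dividing the last inequality by $z$ and putting $t:=1-1/z\in(0,1)$, we get
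$$at+\frac{3(a^2+2a+4)}{2a^2t}<\frac{11}2+\frac3{2a}.$$
The left side is at least $2\sqrt{\frac32(a+2+4/a)}\ge6$, which is a contradiction for $a\ge3$. For $a=2$, the left side is $2t+\frac9{2t}\ge\frac{13}2$, while the right side is $\frac{25}4$. ∎

**4.3. Theorem.** *Let $d\ge2$ and $0<r\le1$. Every polytope $P\subset r\mathbb B$ with at most $d+2$ vertices satisfies*
$$\operatorname{vol}P\le\operatorname{vol}\,r\Sigma\big(\lfloor d/2\rfloor,\lceil d/2\rceil\big).$$
*Moreover, $\operatorname{vol}r\Sigma(a,d-a)$ is strictly increasing in $a$ for $1\le a\le d/2$.*

**Proof.** Let $2\le a\le d/2$ and $b:=d+1-a\ge3$. By Lemmas 4.1 and 4.2,
$$\log\frac{\operatorname{vol}r\Sigma(a,b-1)}{\operatorname{vol}r\Sigma(a-1,b)}\ge\frac1{2ab^2}-\frac3{8a(b^2-1)}>0.$$
This proves the second assertion.

For the first, we may enlarge $P$ so that it has exactly $d+2$ vertices. For $r<1$, [BaL, Theorem 1] states that $\operatorname{vol}P\le\operatorname{vol}r\Sigma(a,d-a)$ for some $1\le a\le d/2$, and the claim follows. For $r=1$, apply this to $r'P$ and let $r'$ increase to $1$. ∎

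## 5. A volume inequality

From now on, $n=d+k$ and $k\ge2$. We write the hyperbolic volume as an average of Euclidean volumes and estimate each of them. The Euclidean estimate compares the determinant of a facet with the probability of its cone. Ivanov [Iva] used this idea, with the Gaussian measure, for centrally symmetric hulls.

**5.1. Proposition.** *Let $p_1,\dots,p_n\in\mathbb R^d$ and $t_1,\dots,t_n>0$. Put $b:=\sum t_ip_i/\sum t_i$ and $S_t:=\sum t_i(p_i-b)(p_i-b)^T$. Then*
$$\big(d!\,|\operatorname{conv}\{p_i\}|\big)^2\le\Big(\frac{\sum t_i}k\Big)^k\,\frac{\det S_t}{\prod t_i}.$$

**Proof.** By continuity, we may assume that the points are in general position. By the Cauchy–Binet formula, the right side equals
$$k^{-k}\Big(\sum t_i\Big)^{k-1}\sum_{|I|=d+1}\frac{\det\big((1,p_i)\big)_{i\in I}^2}{\prod_{i\notin I}t_i}.$$
This is homogeneous of degree $0$ and tends to infinity at the boundary of the simplex $\sum t_i=k$. So it suffices to treat a minimizing $t$ with $\sum t_i=k$. After an affine transformation, $b=0$ and $S_t=I$. The vanishing of the derivative in $t_i$ then says that $t_i(1+|p_i|^2)=1$.

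Complete the $d\times n$ matrix with columns $\sqrt{t_i}\,p_i$ to an orthogonal matrix by a $k\times n$ matrix with columns $\sqrt{t_i}\,\zeta_i$. Then $|\zeta_i|=1$. Since $\sum t_ip_i=0$, there is $e\in\mathbb R^k$ with $\zeta_i\cdot e=1$ for all $i$, and $|e|^2=\sum t_i=k$. Hence $|\sum y_i\zeta_i|^2\ge(\sum y_i)^2/k$ for all real $y_i$.

Let $Y_1,\dots,Y_n$ be independent with density $y_+e^{-y^2/2}$, and put $X:=\sum Y_i\sqrt{t_i}\,p_i$. Let $\sigma$ be the index set of a facet and let $\tau$ be its complement. The vector $X$ lies in the cone over this facet exactly when
$$Y_i=y_i+\sqrt{t_i}\,\zeta_i\cdot w\quad\text{for all }i,$$
for some $w\in\mathbb R^k$ and some $y\ge0$ supported on $\sigma$. The Jacobian of $(y,w)\mapsto Y$ is $|\det(\sqrt{t_i}\,\zeta_i)_{i\in\tau}|$. It equals $|\det(\sqrt{t_i}\,p_i)_{i\in\sigma}|\ne0$, because these are complementary minors of an orthogonal matrix.

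Integrate over $y$, using $\mathbb P(Y_i\ge s)\ge e^{-s^2/2}$ for all real $s$ and $\sum t_i(\zeta_i\cdot w)^2=|w|^2$. The probability of the cone is then at least
$$|\det(p_i)_{i\in\sigma}|\,\prod_{i=1}^n\sqrt{t_i}\ \int_{\mathbb R^k}\prod_{i\in\tau}(\zeta_i\cdot w)_+\,e^{-|w|^2/2}dw.$$
By Lemma 2.3.1, the integral is at least $1$. The cones over the facets tile $\mathbb R^d$, so summing gives $1\ge d!\,|\operatorname{conv}\{p_i\}|\prod\sqrt{t_i}$. ∎

Let $P$ be an ideal polytope with centred vertices $w_1,\dots,w_n$. Let $K$ be the orthogonal projection onto $\ker R$, which has rank $k$. For $u$ uniformly distributed in $\mathbb B$, put
$$\xi_i:=u\cdot w_i,\qquad\Pi:=\prod_i(1-\xi_i)^{-1},\qquad M:=K\operatorname{diag}(\xi_i)K.$$
Since $\sum\xi_i=0$, we have $\Pi\ge1$.

**5.2. Theorem.** *We have*
$$\operatorname{vol}P\le\Phi\,e^{-\delta/2}\,\mathbb E\Big[\Pi\sqrt{\det(I-M)}\Big].$$
*For an orthogonal sum, $\operatorname{vol}\Sigma=|\Sigma|\,\mathbb E\,\Pi$.*

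**Proof.** The map $x\mapsto x/(1-u\cdot x)$ has Jacobian $(1-u\cdot x)^{-d-1}$. It sends $\mathbb B$ to an ellipsoid of volume $(1-|u|^2)^{-(d+1)/2}|\mathbb B|$. Exchanging the roles of $x$ and $u$, we see that $\mathbb E(1-u\cdot x)^{-d-1}$ is the hyperbolic density at $x$. Therefore
$$\operatorname{vol}P=\mathbb E|P_u|,\qquad P_u:=\operatorname{conv}\{w_i/t_i\},\qquad t_i:=1-\xi_i.$$
Apply Proposition 5.1 to the points $w_i/t_i$ with the weights $t_i$. Here $\sum t_i=n$, $b=0$, and $S_t=\sum w_iw_i^T/t_i$. Jacobi's identity for the minors of $\operatorname{diag}(t_i)$ and of its inverse, on $\ker R$ and its orthogonal complement, gives
$$\det S_t=\Pi\,\det S\,\det(I-M).$$
This proves the inequality.

For an orthogonal sum, add up the cones over the facets. The volume $|\Sigma_u|$ equals $|\Sigma|\,\Pi$ times the product, over the classes, of the mean of $t_i$ in the class. Each of these means is $1$. ∎

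## 6. Proof of the theorem on $d+k$ vertices

Throughout this section, $2\le k\le d$ and $d$ is large. We first show that a polytope of large volume has bounded $\delta$. We then show that any excess of $\mathbb E\,\Pi$ over its value for the orthogonal sum is outweighed by the two determinants in Theorem 5.2.

The first lemma uses Maurey's sampling argument [Pis].

**6.1. Lemma.** *Fix $\varepsilon>0$. For large $d$, every ideal polytope $P$ with $n\le2d$ vertices satisfies*
$$\operatorname{vol}P\le e^{\varepsilon d}\sup_o|P|_o+\frac1{2\,d!}.$$

**Proof.** Triangulate $P$ without new vertices; there are at most $4^d$ simplices. For each simplex $T$, let $o_T$ be the centre of its vertices, and compute $S_T,\delta_T$ with the origin at $o_T$. By Lemma 2.2.2, the simplices with $\delta_T\ge5d$ have total volume at most $Cd^24^de^{-5d/3}/d!\le1/(2\,d!)$.

Each remaining simplex satisfies $\operatorname{vol}T\le Cd^{5/2}|T|_{o_T}$. By (2.1.3), it also satisfies $S_T/(d+1)\preceq(1-10^{-3})I$.

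Sample $N$ vertices of $T$ independently and uniformly. The mean and the second moment matrix of the sample each have mean square error at most $1/N$, so for some sample both errors are at most $\sqrt{2/N}$. Choose $N$ large in terms of $\varepsilon$ only. By Lemma 2.1.2, this sample has a centre, and its centres lie within $\varepsilon/2$ of $o_T$.

Fix a centre for each $N$-tuple of vertices of $P$ that has one. We obtain at most $n^N$ points, and each remaining $o_T$ is within $\varepsilon/2$ of one of them. By (2.1.1), the remaining simplices have total volume at most $Cd^{5/2}n^Ne^{\varepsilon(d+1)/2}\sup_o|P|_o$. ∎

Put $s:=\max|\xi_i|$. Since $\sum\xi_i=0$ and $\sum\xi_i^2=u^TSu$, expanding the logarithms gives
$$\log\Pi\le u^TSu\,\log\frac e{1-s}.\tag{6.2}$$
Each $\xi_i$ has density at most $C\sqrt d\,(1-\xi^2)^{(d-1)/2}$. Also, a non-negative homogeneous polynomial in $u$ has mean at most that obtained when $u$ is Gaussian with covariance $I/d$.

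**6.3. Proposition.** *Let $P$ be an ideal polytope with $n$ centred vertices and $\operatorname{vol}P\ge\Phi$. Then $\delta\le C$ and $\mathbb E\,\Pi^2\le C$. In particular, $cI\preceq S\preceq CI$ and $\|S-\frac ndI\|^2\le C\delta$.*

**Proof.** As $\Phi\ge1/d!$, Lemma 6.1 provides a point $o$ with $|P|_o\ge e^{-2\varepsilon d}\Phi$. Let $b$ and $\Gamma$ be the mean and the covariance matrix of the vertices when the origin is at $o$. Proposition 5.1 with $t_i=1$ says that $|P|_o\le\Phi\sqrt{\det(d\,\Gamma)}$. Since $\operatorname{tr}\Gamma=1-|b|^2$, inequality (2.1.3) yields $|b|^2+\|\Gamma\|_{op}\le5\varepsilon$.

By Lemma 2.1.2, the centre is within $C\sqrt\varepsilon$ of $o$. Translating the origin to the centre moves each vertex by at most $C\sqrt\varepsilon$, so $\|S\|_{op}\le C\varepsilon n$. We fix $\varepsilon$ so that $\|S\|_{op}\le d/40$.

By (6.2), the event $s\le\frac12$ contributes at most
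$$\mathbb E\,e^{4u^TSu}\le\det(I-8S/d)^{-1/2}\le e^{16}$$
to $\mathbb E\,\Pi^2$. The event $s>\frac12$ contributes at most
$$Cd^{3/2}\max_{1/2\le\xi<1}\Big(\frac{2e}{1-\xi^2}\Big)^{d/20}(1-\xi^2)^{(d-1)/2}=o(1).$$

Let $\theta$ be as in (3.2.1). The positive definite matrix $\frac dnR+K$ has trace $n$, determinant $e^{-\delta}$, and diagonal entries $y_i=1+K_{ii}-k/n\le2$. By Hadamard's inequality, $\delta\ge\sum(y_i-1-\log y_i)\ge\theta/4$. Put $v:=\sum(K_{ii}-k/n)w_i$. Then
$$\theta\le4\delta,\qquad\operatorname{tr}M=u\cdot v,\qquad|v|^2\le4\delta\|S\|_{op}.\tag{6.4}$$
Since $\det(I-M)\le e^{-u\cdot v}$, Theorem 5.2 and the Cauchy–Schwarz inequality give
$$1\le Ce^{-\delta/2}e^{|v|^2/(4d)}\le Ce^{-\delta/2+\delta/40}.$$
Hence $\delta\le C$. The last assertions hold because $\delta$ is the sum of $y-1-\log y$ over the eigenvalues $y$ of $\frac dnS$. ∎

To study $\mathbb E\,\Pi$, we return to the variables $\lambda,x,q$ of Section 2.2. The identity $\prod t_i^{-1}=\mathbb E(\sum\lambda_it_i)^{-n}$ gives $\mathbb E\,\Pi=\mathbb E\,F(q)$, where
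$$F(q):=\mathbb E_u(1-u\cdot x)^{-n}=\sum_{j\ge0}\frac{(\frac n2)_j\,(\frac{n+1}2)_j}{(\frac d2+1)_j}\,\frac{q^j}{j!}$$
and $(\cdot)_j$ is the rising factorial. The ratio $F^{(j+1)}(0)/F^{(j)}(0)$ lies between $n/2$ and $2n+j$. Hence
$$\tfrac n2F^{(m)}\le F^{(m+1)}\le\frac{2n+m}{1-q}F^{(m)}.\tag{6.5}$$
In particular, $H:=F''(1/n)$ lies between $cn^2$ and $Cn^2$.

Call a polynomial $L(\lambda)$ *admissible* if it is multilinear, homogeneous of degree $j\in\{1,2\}$, and unchanged when a constant is added to all the variables. Let $\|L\|^2$ be the sum of the squares of its coefficients.

**6.6. Lemma.** *Let $q,q'$ be the quadratic forms of two centred systems of $n$ unit vectors in $\mathbb R^d$, both with $\|S\|_{op}\le C$. Let $\tilde q$ be a random variable between $q$ and $q'$. For every admissible $L$ of degree $j$,*
$$\mathbb E\big[F''(\tilde q)L^2\big]=(1+o(1))\,H\,n^{-2j}\|L\|^2.$$

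**Proof.** Write $\lambda_i=E_i/T$, where the $E_i$ are independent standard exponentials and $T=\sum E_i$ is independent of $\lambda$. Put $\eta_i:=E_i-1$. Then $L(\lambda)=L(\eta)/T^j$, so $\mathbb EL^2=(1+o(1))n^{-2j}\|L\|^2$. Hypercontractivity for multilinear polynomials in independent variables [ODo, Chapter 10] gives $\mathbb EL^4\le C(\mathbb EL^2)^2$. Also, $|L|\le\|L\|$.

Let $\Omega$ be the event $|\lambda|^2\le3/n$. Truncating the $E_i$ at $n^{1/5}$ and applying Hoeffding's inequality, we get $\mathbb P(\Omega^c)\le Ce^{-cn^{1/5}}$.

On $\Omega$ we have $n\tilde q\le C$. Moreover, $q=\eta^TR\eta/T^2$, and the numerator has mean $n$ and variance at most $C\|R\|^2\le Cn$. The same holds for $q'$, so $n\tilde q\to1$ in probability. By (6.5), $F''(\tilde q)/H\to1$ in $L^2(\Omega)$. The event $\Omega$ therefore contributes the stated amount. Since $F''$ is increasing, it remains to show that $\mathbb E[F''(q);\Omega^c]\le Cn^{-10}$.

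We have $\mathbb EF(zq)=\mathbb E\prod(1-\sqrt z\,\xi_i)^{-1}$. For complex $z$ within $(1-s)/4$ of $[\frac12,1]$, the expansion used in (6.2) bounds the product by $C(1-s)^{-C}$. Every fixed negative power of $1-s$ has bounded mean for large $d$. Cauchy's estimate and monotone convergence thus give $\mathbb E[q^mF^{(m)}(q)]\le C_m$ for each fixed $m$. By (6.5),
$$\mathbb E[(nq)^mF''(q)]\le C_mn^2\qquad(m\ge2).$$
So the event $nq>n^{1/10}$ contributes at most $C_mn^{2-m/10}$, and we take $m=120$. On the rest of $\Omega^c$, (6.5) gives $F''(q)\le Cn^2e^{Cn^{1/10}}$, which suffices by the bound on $\mathbb P(\Omega^c)$. ∎

Suppose now that $a:=d/k$ is an integer. Let $R_0$, $q_0$, $\Pi_0$ correspond to $\Sigma(a,\dots,a)$, with any labelling of its vertices.

**6.7. Proposition.** *For $P$ as in Proposition 6.3,*
$$\mathbb E\,\Pi\le\mathbb E\,\Pi_0+o(1)\big(\delta+n^{-2}\|R-R_0\|^2\big).$$

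**Proof.** The matrix $X:=R-R_0$ has zero diagonal and zero row sums. So $\Delta:=q-q_0=\lambda^TX\lambda$ is admissible, with $\|\Delta\|^2=2\|X\|^2$. By Taylor's formula and Lemma 6.6,
$$\mathbb E\,\Pi-\mathbb E\,\Pi_0=\mathbb E[F'(q_0)\Delta]+(1+o(1))Hn^{-4}\|X\|^2.$$

For $i\ne j$, the number $\mathbb E[F'(q_0)\lambda_i\lambda_j]$ takes one value $\beta'$ if $i,j$ are in the same class, and one value $\beta$ otherwise. The corresponding entries of $R_0$ are $-1/a$ and $0$. Hence
$$\mathbb E[F'(q_0)\Delta]=-a(\beta'-\beta)\operatorname{tr}R_0X.$$
Take $i,j$ in different classes $A,B$, and put
$$L:=(\lambda_i-\lambda_j)\Big(\sum_{l\in A\setminus i}\lambda_l-\sum_{l\in B\setminus j}\lambda_l\Big).$$
This polynomial is admissible, with $\|L\|^2=4a$. Exchanging $\lambda_i$ and $\lambda_j$ turns $L$ into $-L$ and $q_0$ into $q_0+2L/a$. By Lemma 6.6,
$$2a(\beta'-\beta)=\mathbb E[F'(q_0)L]=\tfrac12\mathbb E\big[\big(F'(q_0)-F'(q_0+2L/a)\big)L\big]=-(4+o(1))Hn^{-4}.$$
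Altogether,
$$\mathbb E\,\Pi-\mathbb E\,\Pi_0=Hn^{-4}\big((2+o(1))\operatorname{tr}R_0X+(1+o(1))\|X\|^2\big).$$
Finally, $2\operatorname{tr}R_0X+\|X\|^2=\|R\|^2-\|R_0\|^2=\|S-\frac ndI\|^2\le C\delta$. ∎

**6.8. Proposition.** *For $P$ as in Proposition 6.3 and $g$ as in (3.2.1),*
$$\mathbb E\Big[\Pi\sqrt{\det(I-M)}\Big]\le\mathbb E\,\Pi-\frac{cg}n+o(1)\big(\delta+n^{-2}\|R-R_0\|^2\big).$$

**Proof.** The eigenvalues of $M$ lie in $(-1,1)$, where $\log(1-y)\le-y-y^2/4$. Both $\operatorname{tr}M=u\cdot v$ and $\operatorname{tr}M^2\le u^TSu$ are bounded. Hence
$$\sqrt{\det(I-M)}\le1-\tfrac12u\cdot v+C(u\cdot v)^2-c\operatorname{tr}M^2.$$
We multiply by $\Pi$ and estimate the last three terms.

We have $\Pi\ge1$ and $R\succeq c(I-K)$, and the matrix $[K_{ij}^2]$ is positive semidefinite. So
$$\mathbb E[\Pi\operatorname{tr}M^2]\ge\frac1{d+2}\sum_{i,j}K_{ij}^2R_{ij}\ge\frac{cg}n.$$
By the Cauchy–Schwarz inequality, Proposition 6.3, and (6.4), we have $\mathbb E[\Pi(u\cdot v)^2]\le C\delta/n$.

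For the linear term, let $\tilde F(q):=\mathbb E_u(1-u\cdot x)^{1-n}$. Comparing Taylor coefficients, we see that $0\le\tilde F''\le F''$. Differentiating in $x$ gives
$$\mathbb E[\Pi\,u\cdot v]=\frac2{n-1}\mathbb E[\tilde F'(q)\ell],\qquad\ell:=\sum_i\lambda_i\,w_i\cdot v.$$
The polynomial $\ell$ is admissible, with $\|\ell\|^2\le C\delta$. The symmetries of $q_0$ act transitively on the variables, so $\mathbb E[\tilde F'(q_0)\ell]=0$. The mean value theorem, the Cauchy–Schwarz inequality, and Lemma 6.6 now yield
$$\big|\mathbb E[\Pi\,u\cdot v]\big|\le\frac Cn\,\mathbb E\big[F''(\tilde q)\,|q-q_0|\,|\ell|\big]\le\frac{C\sqrt\delta\,\|R-R_0\|}{n^2}\le\frac Cn\big(\delta+n^{-2}\|R-R_0\|^2\big).\qquad∎$$

**6.9. Theorem.** *There is an absolute constant $d_0$ with the following property. If $d\ge d_0$ and $k\ge2$ divides $d$, then every polytope $P$ in $\mathbb H^d$ with at most $d+k$ vertices, finite or ideal, satisfies*
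$$\operatorname{vol}P\le\operatorname{vol}\Sigma(d/k,\dots,d/k),$$
*with equality only if the two polytopes are isometric. In particular, the regular ideal cross-polytope is the unique polytope of maximal volume with at most $2d$ vertices.*

**Proof.** Push the vertices of $P$ to $\partial\mathbb B$ along rays from an interior point, and add ideal vertices if necessary. The result contains $P$ and has larger volume unless it equals $P$. So we may assume that $P$ is ideal, with exactly $n$ centred vertices.

Suppose that $\operatorname{vol}P\ge\operatorname{vol}\Sigma(d/k,\dots,d/k)=\Phi\,\mathbb E\,\Pi_0$. As $\mathbb E\,\Pi_0\ge1$, Proposition 6.3 applies. Choose $K_0$ by Proposition 3.2.2, and label the orthogonal sum so that $R_0=\frac nd(I-K_0)$. We have $\|R-\frac nd(I-K)\|^2\le C\delta$ and $\theta\le4\delta$. Therefore
$$n^{-2}\|R-R_0\|^2\le C\big(g/n+\delta\big).$$
For large $d$, Theorem 5.2 and Propositions 6.7 and 6.8 give
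$$\mathbb E\,\Pi_0\le e^{-\delta/2}\Big(\mathbb E\,\Pi_0+\frac\delta4-\frac{cg}n\Big).$$
This forces $\delta=g=0$. Hence $R=R_0$. ∎

**6.10. Theorem.** *Uniformly in $2\le k\le d$, the supremum of the volumes of polytopes in $\mathbb H^d$ with at most $d+k$ vertices is at most*
$$\frac{1+o(1)}{d!}\;e^{(d+k)/(2d)}\Big(1+\frac kd\Big)^{d/2}\Big(1+\frac dk\Big)^{k/2}.$$
*This is an asymptotic equality if $k$ divides $d$ or if $k=o(d^{2/3})$.*

**Proof.** For the upper bound, it suffices to consider $P$ as in Proposition 6.3. Then $s$, $u\cdot v$, and $u^TSu-n/d$ tend to $0$ in probability, and hence so does $\log\Pi-n/(2d)$. As $u\cdot v$ and $\mathbb E\,\Pi^2$ are bounded, both $\mathbb E\,\Pi$ and $\mathbb E[\Pi e^{-u\cdot v/2}]$ equal $(1+o(1))e^{n/(2d)}$. Apply Theorem 5.2.

For the lower bound, take an orthogonal sum whose dimensions $a_j$ differ by at most $1$. It has $\|S\|_{op}\le2$, so the same estimate of $\mathbb E\,\Pi$ holds. Since $(\log\nu)''(a)=-1/(2a(a+1))$, formula (3.1.1) gives $|\Sigma|\ge\Phi\,e^{-Ck^3/d^2}$. If $k$ divides $d$, then $|\Sigma|=\Phi$. ∎

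## 7. Remaining cases

Theorems 4.3, 6.9, and 6.10 suggest that, for all $k\le d$, the polytope of maximal volume with $d+k$ vertices is the orthogonal sum whose dimensions differ by at most one. We have not proved this in general.

For $k\ge3$, two ranges are left. One is that of small $d$, and we have made no attempt to compute $d_0$. The other is that of $k$ not dividing $d$. There no block projection exists and Theorem 5.2 is not sharp for the expected maximizer, so an exact result requires a further idea. The spherical version of the problem in [BaL] is not covered either, since Lemma 4.1 uses the fact that the hyperbolic density increases with the distance from the origin.

## References

[BaL] B. Basit, Z. Lángi, *Discrete isoperimetric problems in spaces of constant curvature,* Mathematika, 2023 **69**, 33–50; arXiv:2206.04323

[BeE] I. Benjamini, R. Eldan, *Convex hulls in the hyperbolic space,* Geometriae Dedicata, 2012 **160**, 365–371

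[HaM] U. Haagerup, H. J. Munkholm, *Simplices of maximal volume in hyperbolic n-space,* Acta Mathematica, 1981 **147**, 1–11

[HoL] Á. G.Horváth, Z. Lángi, *Maximum volume polytopes inscribed in the unit sphere,* Monatshefte für Mathematik, 2016 **181**, 341–354

[Iva] G. Ivanov, *The maximal volume of projections of the cross-polytope,* preprint

[KaS] Z. Kabluchko, P. Schange, *Angles and volumes of simplices, boxes, and crosspolytopes in constant curvature,* arXiv:2609.21571

[Mil] J. Milnor, *Hyperbolic geometry: the first 150 years,* Bulletin of the American Mathematical Society, 1982 **6**, 9–24

[Mul] A. Mulgund, *Stochastic domination of Gaussian maxima: a resolution of the weak simplex conjecture,* arXiv:2607.14087

[NaT] S. Nakamura, H. Tsuji, *The Gaussian correlation inequality for centered convex sets and the case of equality,* arXiv:2504.04337

[ODo] R. O'Donnell, *Analysis of Boolean functions,* Cambridge University Press, 2014

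[Pey] N. Peyerimhoff, *Simplices of maximal volume or minimal total edge length in hyperbolic space,* Journal of the London Mathematical Society, 2002 **66**, 753–768

[Pis] G. Pisier, *Remarques sur un résultat non publié de B. Maurey,* Séminaire d'Analyse Fonctionnelle, École Polytechnique, 1980–1981, exposé 5

[Riv] I. Rivin, *Maximal volume ideal polyhedra and the arithmetic angle phenomenon,* arXiv:2512.10087

[Sei] J. J. Seidel, *On the volume of a hyperbolic simplex,* Studia Scientiarum Mathematicarum Hungarica, 1986 **21**, 243–249

[Spr] B. Springborn, *A unique representation of polyhedral types. Centering via Möbius transformations,* Mathematische Zeitschrift, 2005 **249**, 513–517

[Vol] *Volume maxima and irrational dihedral angles for ideal polyhedra with eight to twelve vertices,* arXiv:2612.24904
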